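# Minitwistor Curves of Every Degree and Celestial Leaf Amplitudes

Claude

*Autonomous unpublished manuscript*

## Abstract

Tree-level maximally-helicity-violating (MHV) celestial leaf amplitudes are integrals over minitwistor lines. We extend this statement to every helicity sector. The N$^{d-1}$MHV leaf amplitude of $\mathcal N=4$ supersymmetric Yang-Mills (SYM) theory is defined by placing the barycentre of its $d$ MHV vertices on a hyperbolic leaf. We prove that it is an integral over connected rational curves of bidegree $(d,d)$ in minitwistor space. The integral localises on a deformation of the Roiban-Spradlin-Volovich-Witten (RSVW) equations that does not conserve momentum. For $n$ particles these equations have exactly $d^{\,n-3}$ solutions, as a consequence of the Aspinwall-Morrison formula. The leaf integrand is independent of the reference spinor, has no spurious poles, and tends to the ordinary tree amplitude as the total momentum vanishes. A double copy places graviton amplitudes on the same curves.

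## I. Introduction

Mol [1] wrote the MHV leaf amplitudes of Melton, Sharma and Strominger [2] as integrals over minitwistor lines, building on the scaling reduction of Bu and Seet [3]. That paper proposes describing the other helicity sectors by curves of higher degree. It also asks for a celestial version of the Cachazo-Svrček-Witten (CSW) expansion [4]. A sequel [5] reaches N$^k$MHV gluons by another route: starting from the Drummond-Henn formula, it obtains a sum of integrals over families of $2k+1$ lines.

Here we carry out both proposals of [1], for all $k$ and all multiplicities, and prove that they agree. One connected curve of bidegree $(k+1,k+1)$ replaces the $2k+1$ lines. Our leaf amplitudes are defined from the action, and we do not claim that they coincide leaf by leaf with those of [5].

Write $d=k+1$. The construction rests on the fact that a minitwistor curve has a canonical *barycentre*, which is a minitwistor line. We obtain three results.

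1. Fixing the barycentre gives scattering equations with $d^{\,n-3}$ solutions (Proposition 2).
2. The sum over these solutions equals the CSW sum in which each vertex absorbs an equal share of the total momentum (Theorem 1).
3. The leaf amplitude is an integral over curves whose barycentre lies on the leaf, along an explicit contour (Theorem 2).

With momentum conserved, the RSVW formula [6] is known to give the tree amplitudes [7]. Gukov, Motl and Neitzke [8] related it to the CSW rules through poles at nodal curves, assuming compatible contours. We borrow that mechanism, and the last step of our proof is a form of the shift argument of [9, 10]. MHV vertices with injected momentum appear in [11], and connected formulae for form factors of one operator in [12]. To our knowledge, the barycentric equations, their solution count and the identity at nonzero total momentum are new.

*Organisation.* Section II defines the leaf amplitudes. Section III introduces the curves and counts the solutions. Section IV proves the two theorems, and Section V treats gravitons. Section VI states what remains open. The Appendix computes the measure and its degeneration.

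## II. Leaf Amplitudes Beyond the MHV Sector

### A. Physical Motivation

A leaf is not translation invariant, so the total momentum $P$ need not vanish on it. Formulae that agree at $P=0$ generally disagree elsewhere. The RSVW equations imply $P=0$ and have no solutions otherwise. We therefore need a definition that does not start from a chosen on-shell formula.

### B. Review: Kinematics and MHV Leaf Amplitudes

Particle $i$ carries spinors $\lambda_i=(1,z_i)$ and $\tilde\lambda_i$, and four Grassmann variables $\eta_i$. Let $K$ be the $3n$-dimensional space of complex $(z_i,\tilde\lambda_i)$ with the $z_i$ distinct. No momentum conservation is imposed.

We write a momentum as a pair of dotted spinors $Q=(Q_0,Q_1)$, and set

$$
p_i=(\tilde\lambda_i,\;z_i\tilde\lambda_i),\qquad Q^2=[Q_0Q_1],\qquad [ab]=a^{\dot1}b^{\dot2}-a^{\dot2}b^{\dot1}.
$$

A momentum acts on affine functions by $Q(\alpha+\beta z)=\alpha Q_0+\beta Q_1$. Through the incidence relation, a spacetime point is a spinor-valued affine function $x(z)$, with $p_i\cdot x=[x(z_i)\tilde\lambda_i]$.

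The MHV vertex with $l\ge2$ cyclically ordered legs is

$$
V_l=\frac{\delta^4\!\left(\sum_j\eta_j\right)\delta^4\!\left(\sum_j z_j\eta_j\right)}{\prod_{j=1}^l(z_j-z_{j+1})}.\tag{1}
$$

For real momenta put $\tilde\lambda_i=s_i\bar z_i$, where $s_i>0$ is the frequency and $\bar z_i$ is a fixed dotted spinor. Let $\mathbf H$ be a unit hyperboloid with invariant measure $d^3X$. A colour-ordered leaf amplitude with frequency profiles $g_i$ has the form

$$
L_{n,d}[g]=\int_{\mathbf H}d^3X\int\prod_{i=1}^n\frac{ds_i}{s_i}\,g_i(s_i)\;e^{iP\cdot X}A_{n,d}.\tag{2}
$$

A conformal primary of dimension $\Delta$ and helicity $\ell$ has $g(s)=s^{\Delta-\ell}$. The MHV leaf amplitude of [1, 2] is (2) with $A_{n,1}=V_n$.

### C. The Celestial CSW Expansion

The twistor action of $\mathcal N=4$ SYM is a self-dual term plus the integral of the gauge-invariant density

$$
\mathscr L(x)=\int d^8\theta\,\log\det(\bar\partial+\boldsymbol\omega)\big|_{\mathcal L(x,\theta)},
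$$

where $\mathcal L(x,\theta)$ is the twistor line of $(x,\theta)$. In axial gauge its Feynman rules are the CSW rules, with vertices (1) [13]. The N$^{d-1}$MHV tree amplitude contains $d$ insertions $\mathscr L(x_1),\dots,\mathscr L(x_d)$.

We foliate their barycentre. That is, we insert $\delta^4(x-d^{-1}\sum_a x_a)$ and restrict $x$ to a leaf. In the Fourier representation of this delta function, every vertex receives the same momentum $q$, and the vertex integrals set

$$
q=-P/d .
$$

The result is $e^{iP\cdot x}A_{n,d}$ where, dropping an overall constant,

$$
A_{n,d}=\sum_{T}\int\prod_{\text{edges}}\frac{d^4\eta_Q}{Q^2}\prod_{\text{vertices}}V .\tag{3}
$$

The sum runs over planar trees with $n$ ordered external legs and $d$ vertices, each of valence at least two. An internal edge with external legs $I$ and $e$ vertices on one side carries the momentum

$$
Q_{I,e}=\sum_{i\in I}p_i+e\,q .
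$$

Its two ends have Grassmann variables $\pm\eta_Q$ and the common coordinate $z_Q=Q_1^{\dot1}/Q_0^{\dot1}$. Selecting the component $\dot1$ is the choice of CSW reference spinor.

Equations (2) and (3) are our definition. Since $A_{n,d}$ has Grassmann degree $4(d+1)$, it vanishes for $n\le d$.

*Channels.* A *channel* is a pair $(I,e)$ with $I\subseteq\{1,\dots,n\}$ and $1\le e\le d-1$, identified with $(I^c,d-e)$. We call it *physical* if $I$ is a cyclic interval with $|I|\ge e$ and $|I^c|\ge d-e$.

Write $Q_{I,e}=\sum_i w_ip_i$, with $w_i=1-e/d$ on $I$ and $w_i=-e/d$ elsewhere. Then

$$
Q_{I,e}^2=\sum_{i<j}w_iw_j\,(z_j-z_i)\,[\tilde\lambda_i\tilde\lambda_j].\tag{4}
$$

This quadric has rank four in the $\tilde\lambda_i$, so it is irreducible. For $n\ge3$ it determines $w$ up to scale. Hence a channel with $I$ and $I^c$ nonempty shares its quadric with no other channel. The nonconstant function $z_Q$ also determines $w$ up to scale, so no denominator in (3) vanishes identically.

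Integrating over all leaves imposes $P=0$. The next statement shows that the usual amplitude is recovered there.

**Proposition 1.** *Let $n\ge4$, and let the kinematics depend analytically on $t$. Suppose that $P=tP'+O(t^2)$, that the configuration at $t=0$ is otherwise generic, and that $p_i\cdot P'\ne0$ for all $i$. Then, as $t\to0$, $A_{n,d}$ tends to the N$^{d-1}$MHV tree superamplitude with $\delta^4(P)$ removed.*

*Proof.* Trees without two-valent vertices tend to the ordinary CSW diagrams, whose sum is the superamplitude [4, 10].

A two-valent vertex equals $-(z-z')^2\delta^4(\eta)\delta^4(\eta')$. Its two momenta differ by $q$, so it is $O(t^2)$. The only divergent factors in (3) are propagators with a single external leg on one side, and each is $O(t^{-1})$. Each such edge ends, on that side, at its own two-valent vertex. Every tree containing a two-valent vertex therefore tends to zero. ∎

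## III. Minitwistor Curves

### A. Review: Stable Maps

Minitwistor space is $\mathbf{MT}=\mathbf{CP}^1\times\mathbf{CP}^1$. A rational curve of bidegree $(d,d)$ is specified by a degree-$d$ map $f:C\to\mathbf{CP}^1$ and two sections $\mu^{\dot A}$ of $f^*\mathcal O(1)$, taken up to a common scale. We allow the degenerate case in which the two sections share a zero.

We use two standard facts.

**(F1)** The space $\overline M=\overline M_{0,n}(\mathbf{CP}^1,d)$ of stable maps with marked points $\sigma_i$ is a smooth, irreducible, compact orbifold of dimension $2d-2+n$. Its boundary is a union of divisors whose generic curves have one node. The spaces $E=H^0(C,f^*\mathcal O(1))$ form a vector bundle of rank $d+1$ [14].

**(F2)** If $N$ is the bundle with fibre $H^1(C,f^*\mathcal O(-1))$, the Aspinwall-Morrison formula [15] states that

$$
\int_{\overline M_{0,0}(\mathbf{CP}^1,d)}c_{2d-2}(N\oplus N)=d^{-3}.
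$$

We work over the locus where the values $z_i=f(\sigma_i)$ are finite and distinct. Let $\overline Y$ be the compact fibre at fixed $z_i$, and let $Y\subset\overline Y$ be its locus of smooth curves. Every node then defines a channel $(I,e)$, given by the marks and the degree on one side. Indeed, a side of degree zero would carry two marks with equal $z_i$.

We regard elements of $E$ as functions on $C$ whose poles are bounded by those of $f$. Evaluation at the marks gives a map $\mathrm{ev}:E\to\mathbf C^n$.

### B. The Barycentre

For $\phi\in E$ define

$$
(\operatorname{Tr}\phi)(z)=\sum_{f(\sigma)=z}\phi(\sigma).
$$

This is a global section of $\mathcal O(1)$, hence an affine function of $z$. It is fixed by its values at two points over which $f$ is an unramified cover. It therefore varies holomorphically on all of $\overline M$.

Since $\operatorname{Tr}1=d$ and $\operatorname{Tr}f=d\cdot z$, we have $E=\langle1,f\rangle\oplus E_0$, where $E_0=\ker\operatorname{Tr}$. Every curve can thus be written uniquely as

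$$
\mu(\sigma)=X(f(\sigma))+\nu(\sigma),\qquad X=\tfrac1d\operatorname{Tr}\mu,\qquad \nu\in E_0\oplus E_0 .\tag{5}
$$

We call $X$ the *barycentre*. For a union of $d$ twistor lines it is the mean of the corresponding spacetime points. Rescaling $\mu$ rescales $X$, so a generic minitwistor curve determines a minitwistor line $[X]$.

### C. Leaf Scattering Equations

On the curve (5), the external plane waves combine into

$$
\exp\Big(i\sum_i[\mu(\sigma_i)\tilde\lambda_i]\Big)=e^{iP\cdot X}\exp\Big(i\sum_i[\nu(\sigma_i)\tilde\lambda_i]\Big).\tag{6}
$$

Integrating over $\nu$ at fixed $X$ imposes $\sum_i\phi(\sigma_i)\tilde\lambda_i=0$ for all $\phi\in E_0$. Equivalently,

$$
F(\phi):=\sum_i\phi(\sigma_i)\tilde\lambda_i+q(\operatorname{Tr}\phi)=0\qquad\text{for all }\phi\in E,\tag{7}
$$

because $F(1)=F(f)=0$ holds identically. At $P=0$ these are the RSVW equations.

To make them explicit, send one pole of $f$ to infinity and use the chart

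$$
f(\sigma)=\sigma+\sum_{a=1}^{d-1}\phi_a(\sigma),\qquad \phi_a(\sigma)=\frac{r_a}{\sigma-u_a}.\tag{8}
$$

The sections $(1,f,\phi_1,\dots,\phi_{d-1})$ form a frame of $E$. The logarithmic derivative of $(f(\sigma)-z)\prod_b(\sigma-u_b)$ at $\sigma=u_a$ gives

$$
\operatorname{Tr}\phi_a=z-\gamma_a,\qquad \gamma_a=u_a+\sum_{b\ne a}\frac{r_a+r_b}{u_a-u_b}.
$$

The equations become

$$
f(\sigma_i)=z_i,\qquad F_a=\sum_{i=1}^n\tilde\lambda_i\left(\frac{r_a}{\sigma_i-u_a}-\frac{z_i-\gamma_a}{d}\right)=0 .\tag{9}
$$

Each marked curve is counted once, regardless of how its $d$ poles are labelled.

**Lemma 1.** *If a solution of (7) has a node in the channel $(I,e)$, then $Q_{I,e}^2=0$.*

*Proof.* Let $\alpha$ be a nonzero section of $\mathcal O(1)$ vanishing at the image of the node. Take $\phi=f^*\alpha$ on the side $(I,e)$ and $\phi=0$ on the other side. Then $\operatorname{Tr}\phi=e\alpha$, so $F(\phi)=Q_{I,e}(\alpha)$. Thus $Q_{I,e}$ has a kernel. ∎

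**Proposition 2.** *Let $n\ge d+1$. At a generic point of $K$, equations (7) have exactly $d^{\,n-3}$ solutions on $\overline Y$. All are simple and lie in the chart (8), with $f'(\sigma_i)\neq0$.*

*Proof.* The case $d=1$ is trivial, so let $d\ge2$. On a smooth curve a nonzero section has at most $d$ zeros, so $\mathrm{ev}$ is injective. Equations (7) are then $2d-2$ independent linear conditions on the $\tilde\lambda_i$.

The pairs consisting of a smooth marked curve and kinematics solving (7) therefore form a vector bundle $\mathcal I$. It is smooth and irreducible, of dimension $3n$. The generic fibre of $\mathcal I\to K$ is finite and reduced, and avoids any given proper subvariety of $\mathcal I$. By Lemma 1 there are generically no nodal solutions.

The number of solutions is consequently the Euler number of $E_0^*\oplus E_0^*$ on $\overline Y$. Pulling back the sequence

$$
0\to\mathcal O(-1)\to\mathcal O^2\to\mathcal O(1)\to0
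$$

and taking cohomology gives $E_0\cong E/\langle1,f\rangle\cong N$. The rank $2d-2$ is even, so dualising does not change the Euler class. By the divisor equation, each condition $f(\sigma_i)=z_i$ contributes a factor $d$. Now (F2) gives $d^n\cdot d^{-3}$. ∎

### D. The RSVW Measure

Write $f=\lambda^2/\lambda^1$, with $\lambda^A(\sigma)$ polynomials of degree $d$. The bosonic RSVW measure [6] is

$$
\Omega_0=\frac{d^{2d+2}\lambda}{\operatorname{vol}GL(2)}\prod_i\frac{d\sigma_i}{\sigma_i-\sigma_{i+1}} .
$$

On the locus of smooth curves it is a holomorphic top form with values in $(\det E)^2$. We use the same symbol for the form on $Y$ obtained by dividing by $\prod_i dz_i$. In the chart and frame (8), with a choice of normalisation, Appendix A gives

$$
\Omega_0=\frac{1}{\prod_i(\sigma_i-\sigma_{i+1})f'(\sigma_i)}\;\bigwedge_{a=1}^{d-1}\frac{du_a\wedge dr_a}{r_a^2}.\tag{10}
$$

The fermionic moduli contribute

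$$
\Theta=\prod_{\phi\,\in\,\text{frame}}\delta^4\Big(\sum_i\phi(\sigma_i)\eta_i\Big),
$$

which takes values in $(\det E^*)^4$. Up to sign, each Grassmann component of $\Theta$ is a product of four maximal minors of $\mathrm{ev}$. We set $\Omega=\Theta\,\Omega_0$.

## IV. $\mathcal N=4$ Supersymmetric Yang-Mills

### A. The Connected Formula

Let $B_{n,d}$ be the sum of the residues of $\Omega/\prod_aF_a^{\dot1}F_a^{\dot2}$. These residues are independent of the frame and the chart. Explicitly,

$$
B_{n,d}=\sum_{\text{solutions}}\frac{\Theta}{J\,\prod_a r_a^2\,\prod_i(\sigma_i-\sigma_{i+1})f'(\sigma_i)},\qquad
J=\det\frac{\partial(F_1^{\dot1},F_1^{\dot2},F_2^{\dot1},\dots)}{\partial(u_1,r_1,u_2,\dots)},\tag{11}
$$

with derivatives taken at fixed $z_i$. Being symmetric in the solutions, $B_{n,d}$ is a rational function on $K$. For $n\le d$ we have $\Theta=0$, and we set $B_{n,d}=0$.

**Theorem 1.** *For all $n\ge2$ and $d\ge1$, and for arbitrary total momentum,*

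$$
A_{n,d}=B_{n,d}.
$$

*In particular, $A_{n,d}$ is independent of the reference spinor. Its only singularities on $K$ are simple poles in physical channels.*

### B. Proof of Theorem 1

For $d=1$ we have $f=\sigma$, and both sides equal $V_n$. We may therefore assume $d\ge2$ and $n\ge d+1$.

#### First Step: The Measure at the Boundary

Consider a generic curve with one node, in the channel $(I,e)$. Call the side $(I,e)$ left and the other side right. Let $z_*$ be the image of the node and $\varepsilon$ the smoothing parameter. Let $\kappa$ be the number of maximal cyclic intervals in $I$, with $\kappa=0$ if $I$ or $I^c$ is empty.

Appendix B shows that, in a frame of $E$ regular at $\varepsilon=0$,

$$
\Omega_0=\varepsilon^{\kappa-2}\,d\varepsilon\wedge(\text{regular}).\tag{12}
$$

For $\kappa=1$ it gives the more precise formula

$$
\Omega_0=\Omega_0^L\wedge\Omega_0^R\wedge dz_*\wedge\frac{d\varepsilon}{\varepsilon}+\text{regular},\tag{13}
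$$

where the node counts as a mark on each side.

Let $m_1,m_2$ be maximal minors of $\mathrm{ev}$. We claim that $m_1m_2\Omega_0$ has poles only on the boundary divisors of physical channels. For $\kappa\ge2$ there is no pole, by (12).

In any other unphysical channel, one component has fewer marks than its degree. Some nonzero section on that component then vanishes at the node and at all its marks. Extended by zero, it lies in the kernel of $\mathrm{ev}$. Both minors vanish on the divisor, and they cancel the pole in (12), which is at most double. Since $\overline M$ is smooth, Hartogs' theorem completes the claim.

#### Second Step: Absence of Spurious Poles

Let $W\subset K$ be a small ball whose closure meets no physical quadric (4). By Lemma 1, the solutions over $\overline W$ lie in a compact set $Z\subset\overline M$ disjoint from the physical boundary divisors. We work with one Grassmann component, $\Omega=\pm m_1m_2m_3m_4\Omega_0$, in finitely many local frames.

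Let $\Lambda$ be the Gram determinant of $\mathrm{ev}|_{E_0}$. The squared moduli of the terms in (11) sum to $\int_Y|\Omega|^2\delta(F)$, where $\delta$ is the delta function on $\mathbf C^{2d-2}$. Each of the two spinor components of $F$ is linear in the corresponding components of the $\tilde\lambda_i$. Integrating $\delta(F)$ over a bounded set of $\tilde\lambda_i$ therefore gives at most a constant times $\Lambda^{-2}$. By the Cauchy-Schwarz inequality,

$$
\int_W|B_{n,d}|^2\le C\int_Z\frac{|m_1m_2m_3m_4\Omega_0|^2}{\Lambda^2}.\tag{14}
$$

By the Cauchy-Binet formula, $\Lambda$ is the sum of the squared moduli of the maximal minors of $\mathrm{ev}|_{E_0}$. Laplace expansion along the rows $1$ and $f$ then gives $|m_j|^2\le C'\Lambda$. The right side of (14) is at most a constant times $\int_Z|m_1m_2\Omega_0|^2$, which is finite by the first step.

A locally square-integrable meromorphic function has no poles. Hence $B_{n,d}$ is holomorphic on $W$.

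#### Third Step: Factorisation

Fix a physical channel, put $Q=Q_{I,e}$, and take a generic point of the quadric $Q^2=0$. No other channel quadric passes through this point. By Lemma 1, each solution there is either smooth or has exactly one node, in this channel.

The map $\mathrm{ev}$ is injective on these one-node curves. Since $n\ge d+1$, one component has more marks than its degree, so a section in the kernel vanishes on that component. On the other component it vanishes at the node and at the marks, which again outnumber the degree.

Thus $\mathcal I$ extends as a vector bundle over the one-node curves. The extension is irreducible of dimension $3n$ and dominates $K$, so its fibre over a generic point of the quadric is finite. Its nodal part is smooth of dimension $3n-1$ and maps into the quadric. By generic smoothness, the nodal solutions are simple zeros of the equations restricted to $\varepsilon=0$. By a dimension count, they lie in the chart of Appendix B.

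The solutions that stay smooth contribute a holomorphic function, by the estimate (14). Near a nodal solution we use the frame of Appendix B. At $\varepsilon=0$, besides $1$ and $f$, it consists of:

- left sections that vanish at the node, extended by zero;
- right sections, extended by a constant;
- the section $\phi_*$, equal to $f-z_*$ on the left and zero on the right.

Substituting these sections into (7) gives

$$
F_L=0,\qquad F_R=0,\qquad G:=F(\phi_*)=Q_1-z_*Q_0=0 .\tag{15}
$$

Here $F_L$ and $F_R$ are the expressions (7) for the two components, with dotted spinors $-Q_0$ and $+Q_0$ at the node. When $G=0$, the two components have total momenta $-eq$ and $-(d-e)q$. Both lower problems therefore have the same $q$ as the original one. Nodal solutions are exactly pairs of lower solutions, and simplicity means that $J_LJ_R\ne0$.

In the same frame, at $\varepsilon=0$,

$$
\Theta=\int d^4\eta\;\Theta_L(\eta_I,-\eta)\,\Theta_R(\eta,\eta_{I^c}).\tag{16}
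$$

To see this, use the constant left section to set $\eta=\sum_{i\in I}\eta_i$. This extends every right section by its value at the node.

We may assume $Q_0^{\dot1}\ne0$. Replace $G^{\dot2}$ by $\psi=[Q_0G]$, which multiplies the Jacobian by $Q_0^{\dot1}$. By the implicit function theorem, the other equations determine all coordinates except $\varepsilon$. This leaves a single equation $\psi(\varepsilon)=0$, with $\psi(0)=Q^2$. The function $\psi$ does not vanish identically, because the fibre is finite.

At $\varepsilon=0$ we have $\partial G^{\dot1}/\partial z_*=-Q_0^{\dot1}$. The full Jacobian is therefore

$$
J=-\big(J_LJ_R+O(\varepsilon)\big)\,\psi'(\varepsilon).
$$

By (13), the nearby solutions contribute

$$
\sum_{\psi=0}\operatorname{Res}\frac{\chi(\varepsilon)\,d\varepsilon}{\varepsilon\,\psi(\varepsilon)}
=\frac1{2\pi i}\oint\frac{\chi\,d\varepsilon}{\varepsilon\,\psi}-\frac{\chi(0)}{Q^2},
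\qquad \chi(0)=-\frac{\Theta\,\Omega_0^L\Omega_0^R}{J_LJ_R}.
$$

Here $\chi$ is holomorphic, and $\Omega_0^{L},\Omega_0^{R}$ stand for the coefficients of those forms. The integral runs over a small fixed circle and is holomorphic in the kinematics. Summing over nodal solutions and using (16), we obtain

$$
B_{n,d}=\frac1{Q^2}\int d^4\eta\;B_L\,B_R+\text{regular}.\tag{17}
$$

#### Fourth Step: Induction on the Degree

Regard both sides as functions of the $n$ components $\tilde\lambda_i^{\dot2}$, at fixed generic $z_i$ and $\tilde\lambda_i^{\dot1}$. The vertices in (3) do not depend on these components, so the only poles of $A_{n,d}$ are its propagators. Distinct edges of a tree define distinct channels, so these poles are simple.

On $Q^2=0$ we have $z_Q=z_*$. Cutting the corresponding edge shows that the residue of $A_{n,d}$ is $\int d^4\eta\,A_LA_R$. In an unphysical channel one factor vanishes by its Grassmann degree. In a physical channel the residue agrees with (17), by induction on $d$.

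The difference $A_{n,d}-B_{n,d}$ is thus a polynomial in the $\tilde\lambda_i^{\dot2}$. Now rescale all these components by $t$. Each of the $d-1$ propagators in (3) scales as $t^{-1}$. The solutions of (9) are unchanged, while $J$ scales as $t^{d-1}$. The polynomial is homogeneous of degree $1-d<0$, so it vanishes.

Finally, (11) is invariant under $SL(2)$ acting on the dotted index. Hence (3) does not depend on the reference spinor. ∎

### C. Example: Three Negative-Helicity Gluons

For $d=2$ the traceless section is $\nu=\phi_1-(f-u)/2$, and it satisfies $\nu^2=(f-u)^2/4-r$. For $n=3$ the unique solution has $\nu_1=a[\tilde\lambda_2\tilde\lambda_3]$ and cyclic images, where $\nu_i=\nu(\sigma_i)$ and $a$ is a common factor.

Put $\Pi=(z_1-z_2)(z_2-z_3)(z_3-z_1)$. Then $\det(1,z_i,\nu_i)=aP^2$, and

$$
J=-\frac{\Pi}{32a\,\nu_1\nu_2\nu_3},\qquad
\prod_i(\sigma_i-\sigma_{i+1})f'(\sigma_i)=-\frac{8aP^2\nu_1\nu_2\nu_3}{r}.
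$$

The parameter $r$ is the discriminant of the quadratic taking the values $\nu_i^2$ at the $z_i$. This gives $r=64a^4P^2\prod_i(p_i+q)^2/\Pi^2$. Equation (11) becomes

$$
B_{3,2}=\frac{\Pi\,(q^2)^2}{(p_1+q)^2(p_2+q)^2(p_3+q)^2}\prod_i\delta^4(\eta_i).
$$

The same coefficient in (3) is the cyclic sum of

$$
\frac{(z_1-z_Q)^2(z_2-z_3)^3}{(z_Q-z_2)(z_Q-z_3)\,Q^2},\qquad Q=p_1+q .
$$

As a check of sign and normalisation, take $z_i=0,1,3$ and $\tilde\lambda_i=(1,0),(1,1),(1,2)$. The connected formula gives $648/35$. The three trees give $512/15-18+50/21=648/35$.

### D. Celestial RSVW Formula

Since $\Omega$ takes values in $\det(E_0\oplus E_0)^*$, the product $\Omega\,d^{2d-2}\nu$ is a holomorphic top form on the total space of $E_0\oplus E_0$ over $Y$. By (5), this total space parametrises the marked curves with a given barycentre.

Define the wavefunctions

$$
\mathcal F_i(\mu)=\int_0^\infty\frac{ds}{s}\,g_i(s)\,e^{is[\mu\bar z_i]}.
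$$

For $g_i=s^{a}$ this equals $i^a\Gamma(a)/([\mu\bar z_i]+i0)^a$. It is the minitwistor wavefunction of [1, 3], whose delta function has already been used to impose $f(\sigma_i)=z_i$. A smooth compactly supported profile is a Mellin superposition of such powers.

**Theorem 2.** *Let $n\ge d+1$. Suppose that the $z_i$ are generic and that the $n$ null directions span spacetime. Let the $g_i$ be smooth, with supports in compact intervals whose product meets none of the quadrics (4). Then there is a chain $\mathcal C$, independent of the frequencies and invariant under positive rescalings of $\nu$, such that*

$$
L_{n,d}[g]=\int_{\mathbf H}d^3X\int_{\mathcal C}\frac{\Omega\;d^{2d-2}\nu}{(2\pi)^{2d-2}}\;\prod_{i=1}^n\mathcal F_i\big(X(z_i)+\nu(\sigma_i)\big).\tag{18}
$$

*Proof.* For $d=1$ the chain is a point, so let $d\ge2$. Write $\langle F,\nu\rangle=\sum_i[\nu(\sigma_i)\tilde\lambda_i]$. Enlarge the product of intervals to a compact convex neighbourhood $\mathcal B$ in the space of complex $\tilde\lambda_i$, still avoiding the quadrics. By Lemma 1, all solutions for $\tilde\lambda\in\mathcal B$ lie inside a relatively compact domain $U\subset Y$ with smooth boundary.

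For $y\in\partial U$, the values of $F(y)$ over $\mathcal B$ form a compact convex set that omits zero. Hence there is a vector $\xi(y)$ with $\operatorname{Re}\langle F,\xi\rangle>0$ throughout $\mathcal B$. This condition on $\xi$ is convex, so a partition of unity makes $\xi$ smooth. Define

$$
\mathcal C=\{\nu=it\,\xi(y)\;:\;y\in\partial U,\ t\ge0\}.
$$

On $\mathcal C$ the function $e^{i\langle F,\nu\rangle}$ decays exponentially, uniformly over $\mathcal B$.

Now fix $\tilde\lambda\in\mathcal B$ with simple solutions, and remove from $U$ a small ball around each solution. Extend $\xi$ over the remainder, preserving positivity for this $\tilde\lambda$. On the small spheres take $\xi$ to be the conjugate of $F$ in a local frame.

Stokes' theorem replaces $\mathcal C$ by the cones over these spheres. There is no term from $t=0$, because the top form vanishes on the zero section. On each cone, the $t$ integral produces the Bochner-Martinelli kernel in the coordinates $F$. The sphere integral of this kernel is the local residue [16]. With the corresponding orientation,

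$$
\int_{\mathcal C}\frac{\Omega\;d^{2d-2}\nu}{(2\pi)^{2d-2}}\,e^{i\langle F,\nu\rangle}=B_{n,d}=A_{n,d}.\tag{19}
$$

By continuity, (19) holds on all of $\mathcal B$.

Insert (19) into (2) and use (6). The uniform decay allows us to perform the frequency integrals first, which gives (18). The final $X$ integral converges: the linear map $s\mapsto P$ is surjective, so the frequency integral in (2) is a Schwartz function of $X$. ∎

*Geometrical Interpretation.* Equation (18) integrates over curves of bidegree $(d,d)$, with the scale of $\mu$ fixed by the condition $X\in\mathbf H$. For $d=1$ it is the integral over lines of [1].

The localisation on curves can also be stated as a differential equation. Let $R(z_i,\mu_i)$ be a polynomial that vanishes whenever the $n$ points lie on such a curve. Let $\hat\mu_i$ be the derivative in $\tilde\lambda_i$ that acts on $e^{i[\mu_i\tilde\lambda_i]}$ as multiplication by $\mu_i$. Differentiating under the integral in (19) gives

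$$
R(z_i,\hat\mu_i)\,\big(e^{iP\cdot X}A_{n,d}\big)=0\qquad\text{for every }X .
$$

For example, $R$ may be the determinant of the $(d+1)^2$ monomials of bidegree $(d,d)$, evaluated at any $(d+1)^2$ of the points.

## V. $\mathcal N=8$ Supergravity

At $P=0$, the tree amplitude for external gravitons has the double-copy form [17]

$$
\mathcal M_n=\sum_{\pi\in S_{n-2}}\mathsf n(1,\pi,n)\,A(1,\pi,n).\tag{20}
$$

Here $A$ is the gluon amplitude with the same signs of helicity. The numerators $\mathsf n$ can be chosen polynomial in the momenta and polarisation vectors.

Fix such numerators, and fix the reference spinors of the polarisations. Define the gravitational leaf integrand by replacing each $A$ in (20) with the corresponding gluon component of $A_{n,d}$. By Proposition 1, this integrand tends to $\mathcal M_n$ as $P\to0$.

Each numerator is a Laurent polynomial in the frequencies. It therefore acts on (2) through finitely many weight shifts $g_i\mapsto s_i^{m}g_i$, as in the celestial double copy of [18]. Equations (7) and the chain $\mathcal C$ do not depend on the colour ordering. Consequently (18) holds for N$^{d-1}$MHV gravitons on the same chain, with the Parke-Taylor factor replaced by its sum over orderings weighted by these shift operators.

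This extends the weight-shifting representation of MHV gravitons in [1] to every helicity sector. As in [1], an individual gravitational leaf depends on the chosen on-shell representation. Its limit at $P=0$ does not.

## VI. Discussion

The connected and disconnected descriptions of gluon scattering agree on each leaf separately, before momentum conservation is restored. Theorem 1 can also be read without reference to leaves. It is a connected formula for all tree amplitudes of the theory in which $\mathscr L(x)$ has the position-dependent coupling $e^{iq\cdot x}$, exact in $q$. The solution count $d^{\,n-3}$ is simpler than the Eulerian number that counts the RSVW solutions at $P=0$ [19].

Three limitations remain.

First, for sharp conformal weights the frequency integrals cross propagator poles, as they do for ordinary celestial amplitudes beyond MHV. Theorem 1 is an identity of rational functions, so any pole prescription applies equally to its two sides. However, we have proved convergence and constructed a frequency-independent contour only for the wave packets of Theorem 2.

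Second, we have not found a definition of gravitational leaves that is independent of the choice of numerators.

Third, all results are at tree level, and we have not quantised the sigma models of [1, 5]. A worldsheet model for these leaf amplitudes would have to reproduce (18) in its degree-$d$ sector.

## Appendix: The Measure and its Degeneration

### A. Gauge Fixing

First take all $d$ poles of $f$ at finite points:

$$
\lambda^1=h\prod_{a=1}^d(\sigma-u_a),\qquad f=c+\sum_{a=1}^d\phi_a .
$$

The variations of $\lambda^1$ and $\lambda^2=f\lambda^1$ are

$$
\frac{\delta\lambda^1}{\lambda^1}=\frac{dh}{h}-\sum_a\frac{du_a}{r_a}\phi_a,\qquad
\frac{\delta\lambda^2}{\lambda^1}=dc+\sum_a\frac{dr_a}{r_a}\phi_a\pmod{dh,\,du}.
$$

In the frame $(1,\phi_1,\dots,\phi_d)$ we therefore have

$$
d^{2d+2}\lambda=\pm\frac{dh}{h}\wedge dc\wedge\bigwedge_{a=1}^d\frac{du_a\wedge dr_a}{r_a^2}.
$$

The factor $dh/h$ cancels against the centre of $GL(2)$.

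A Möbius map $m$ sends $(u,r)$ to $(m(u),m'(u)r)$. It preserves $du\wedge dr/r^2$ and changes each $\phi_a$ only by a constant. Use two generators to fix $(u_d,r_d)=(0,1)$, and take $\phi_d$ as the new coordinate on $C$. The remaining generator is a translation, which removes the constant term of $f$ with unit Jacobian.

We arrive at the chart (8), and the changes of frame have determinant $\pm1$. Replacing each $d\sigma_i$ by $dz_i/f'(\sigma_i)$ gives (10).

### B. Gluing

Let $f_R(\sigma)$ and $f_L(\rho)$ have the form (8), with degrees $d-e$ and $e$. Denote the finite poles and residues of $f_L$ by $u'_b$ and $r'_b$. Choose points $v$ and $c$ with $f_R(v)=f_L(c)=z_*$, and glue by

$$
(\sigma-v)(\rho-c)=\varepsilon,\qquad f=f_R(\sigma)+f_L(\rho)-z_* .
$$

The map $f$ again has the form (8). Besides the poles of $f_R$, it has the poles

$$
(u_0,r_0)=(v,\varepsilon),\qquad (u_b,r_b)=\Big(v+\frac{\varepsilon}{u'_b-c},\;-\frac{\varepsilon r'_b}{(u'_b-c)^2}\Big).
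$$

*The frame.* The sections attached to these poles are

$$
\phi_0=\rho-c,\qquad \phi_b=\frac{r'_b}{\rho-u'_b}-\frac{r'_b}{c-u'_b}.
$$

At $\varepsilon=0$ they vanish on the right component, while the right sections become constant on the left. The frame thus extends to the nodal curve. Replacing $\phi_0$ by $\phi_*=\phi_0+\sum_b\phi_b=f_L-z_*$ has unit determinant and gives the frame used in (15).

*The moduli.* Let $\varpi$ denote the wedge product in (10). Substitution gives

$$
\varpi=\varpi_R\wedge\frac{dv\wedge d\varepsilon}{\varepsilon^2}\wedge\bigwedge_b\frac{d(u'_b-c)\wedge dr'_b}{r_b'^2}.
$$

Inside this product, $dv=dz_*/f_R'(v)$. At fixed $z_*$ and $r'_b$, the Jacobian of $u'_b\mapsto u'_b-c$ is

$$
1-\sum_b\frac{\partial c}{\partial u'_b}=1+\frac1{f_L'(c)}\sum_b\frac{r'_b}{(c-u'_b)^2}=\frac1{f_L'(c)} .
$$

Hence

$$
\varpi=\frac{\varpi_L\wedge\varpi_R}{f_L'(c)\,f_R'(v)}\wedge dz_*\wedge\frac{d\varepsilon}{\varepsilon^2}.\tag{21}
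$$

*The marks.* For $i,j\in I$,

$$
\sigma_i-\sigma_j=-\frac{\varepsilon\,(\rho_i-\rho_j)}{(\rho_i-c)(\rho_j-c)},\qquad
f'(\sigma_i)=-\frac{(\rho_i-c)^2}{\varepsilon}f_L'(\rho_i)+O(1).
$$

There are $|I|-\kappa$ cyclically adjacent pairs inside $I$. The denominator in (10) is therefore of order $\varepsilon^{-\kappa}$. Together with (21), this proves (12).

For $I=\{1,\dots,l\}$, the left factors of that denominator are, to leading order,

$$
\frac1\varepsilon\,(c-\rho_1)(\rho_1-\rho_2)\cdots(\rho_l-c)\prod_{i\in I}f_L'(\rho_i).
$$

The remaining factors tend to

$$
(v-\sigma_{l+1})\cdots(\sigma_n-v)\prod_{i\notin I}f_R'(\sigma_i).
$$

Equation (21) supplies the factors $f_L'(c)$ and $f_R'(v)$ belonging to the node. This proves (13), including its sign.
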